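\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{LS}{Theorem (Low and Schmidt)}
\title{Direct product difference sets of higher index:\\ rigidity up to the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low and Schmidt proved that every abelian direct product difference set comes from a finite field. This is the case $\lambda=1$ of the problem of classifying difference balanced maps from an abelian group of order $n-1$ to an abelian group of order $n/\lambda$. For $n=p^a$ we extend the classification to all $\lambda<\sqrt n$ when $p>a^2$, and to all $\lambda\le n^{1/2-\varepsilon}$ when $n$ is large. There is one exceptional family: if $p$ is odd and $a$ is a power of $p$, we also require $\lambda\le n^{1/p}$. The exponent $1/2$ is best possible. As an application, the theorem that planes with an abelian collineation group of type~(F) are Desarguesian extends, for large orders $p^a$, to groups whose commutator subgroup has order dividing $p$.
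\end{abstract}

\section{Introduction}

Let $n=p^a$ with $p$ prime. Let $H$ be a multiplicative abelian group of order $n-1$, and let $E$ be an additive abelian group of order $n/\lambda>1$, where $\lambda$ is a positive integer. A map $\varphi:H\to E$ is \emph{difference balanced of index $\lambda$} if, for each $k\in H\setminus\{1\}$, the map
\[
h\longmapsto \varphi(kh)-\varphi(h)
\]
takes every nonzero value exactly $\lambda$ times. It then takes the value $0$ exactly $\lambda-1$ times. Equivalently, the graph $D$ of $\varphi$ in $G=E\times H$ satisfies
\[
DD^{(-1)}=n+\lambda(G-E)-H\qquad\text{in }\Z[G].
\]
For $\lambda=1$ these graphs are Ganley's direct product difference sets, which describe the projective planes with a quasiregular collineation group of type~(F)~\cite{Ga}. For general $\lambda$ they correspond to generalized Hadamard matrices over $E$ with a core developed over $H$. For cyclic $H$ they are the $E$-valued sequences with ideal two-level autocorrelation.

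We call $\varphi$ \emph{classical} if
\[
\varphi(h)=L(\alpha(h))+e_0
\]
for an isomorphism $\alpha:H\to\F_n^*$, a surjective additive map $L:\F_n\to E$ and some $e_0\in E$.

\subsection*{Previous results}
For $\lambda=1$, Pott~\cite{Po} settled the case of prime $n$, and Jungnickel and de Resmini~\cite{JR} showed that $n$ is necessarily a prime power. The classification for $\lambda=1$ was completed in \cite[Theorem 2 and Corollary 3(a)]{LS}.

\begin{LS}
Every difference balanced map of index $1$ is classical. Hence a projective plane of order $n$ with an abelian collineation group of order $n(n-1)$ is Desarguesian.
\end{LS}

For $\lambda>1$ there are nonclassical examples, beginning with those of Gordon, Mills and Welch~\cite{GMW}; see \cite{PW} for a list. Pott and Wang~\cite{PW} studied the case where $H=\F_n^*$ and $E$ is a subfield. They proved that $\varphi$ is balanced after subtracting a constant, and for $E=\F_p$ they proved a multiplier theorem and homogeneity. We know of no earlier classification theorem for a range of indices $\lambda>1$.

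\subsection*{New results}

\begin{theorem}\label{main}
Let $\varphi:H\to E$ be difference balanced of index $\lambda$, with $n=p^a$.
\begin{enumerate}
\item[(a)] If $p>a^2$ and $\lambda<\sqrt n$, then $\varphi$ is classical.
\item[(b)] For every $\varepsilon>0$ there is $a_0$, independent of $p$, with the following property. If $a\ge a_0$ and $\lambda\le n^{1/2-\varepsilon}$, then $\varphi$ is classical, except possibly when
\begin{equation}\label{exc}
p\text{ is odd},\qquad a\text{ is a power of }p,\qquad\text{and}\qquad \lambda>n^{1/p}. \tag{$*$}
\end{equation}
\end{enumerate}
\end{theorem}

The Gordon--Mills--Welch construction gives nonclassical maps with $\lambda=\sqrt n$ for every square prime power $n\ge25$ (Section~\ref{last}). So the bound in (a) is exact for even $a$, and the exponent in (b) is optimal. Only finitely many prime powers satisfy both $a<a_0$ and $p\le a^2$, so the two parts combine as follows.

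\begin{corollary}
For every $\varepsilon>0$ and all but finitely many prime powers $n$, every difference balanced map of index $\lambda\le n^{1/2-\varepsilon}$ outside the family \eqref{exc} is classical. For each fixed $\lambda$, nonclassical maps exist for only finitely many prime powers $n$.
\end{corollary}

The case $\lambda=p$ takes the geometric theorem beyond abelian groups.

\begin{corollary}\label{planes}
For all but finitely many prime powers $n=p^a$ the following holds. If a projective plane of order $n$ has a quasiregular collineation group $G$ of type~(F) whose commutator subgroup has order dividing $p$, then $G$ is abelian and the plane is Desarguesian.
\end{corollary}

We do not settle the family \eqref{exc}, general nonabelian groups, or the case where $\lambda>1$ and $n$ is not a prime power.

\subsection*{Method}
Like Low and Schmidt, we study the Fourier coefficients $F_\chi$ of $\varphi$ in characteristic $p$. These are linear maps on the dual of $E$. Their proof that a nonzero $F_\chi$ is injective uses the fact that the fibres of $\varphi$ are single points, so it is not available here.

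Instead we apply a multiplier theorem to each component of $\varphi$ separately. This gives a multiplicative identity \eqref{key} for the additive maps $F_\chi$. Character sums and a sum-product statement (Lemma~\ref{sp}) then force some $F_\chi$ to be injective. From that coefficient we lift $\varphi$ to a map of index $1$, to which the theorem of Low and Schmidt applies.

\section{Standard tools}

Multiplicative characters are extended by $\theta(0)=0$. Let $F$ be a finite field and $X\subseteq F$ an additive subgroup.
\begin{enumerate}
\item[(W1)] If $\beta$ has degree $e$ over $F$ and $\theta$ is a nontrivial multiplicative character of $F(\beta)$, then $\bigl|\sum_{x\in X}\theta(\beta+x)\bigr|\le e\sqrt{|F|}$.
\item[(W2)] If $\theta$ is a nontrivial multiplicative character of $F$, then $\bigl|\sum_{x\in X}\theta(x+1)\overline{\theta(x)}\bigr|\le2\sqrt{|F|}$.
\end{enumerate}
For sums over all of $F$, twisted by any additive character, these are Weil bounds; see \cite{Ka} and \cite[Section 4]{FW}. The stated forms follow because the indicator function of $X$ is an average of additive characters.

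Write $[e]=(p^e-1)/(p-1)$. If $e\mid a$, then $[a]/[e]\equiv a/e\pmod{p^e-1}$. In particular,
\begin{equation}\label{square}
e\mid a\ \text{ and }\ [e]^2\mid[a]\quad\Longrightarrow\quad [e]\le a .
\end{equation}
We also use the following classical facts.
\begin{itemize}
\item \emph{Lifting the exponent.} Let $e\mid a$ and let $r$ be a prime dividing $p^e-1$. Then $v_r(p^a-1)=v_r(p^e-1)+v_r(a/e)$, provided $r$ is odd, or $4\mid p^e-1$, or $a/e$ is odd.
\item \emph{Zsigmondy's theorem.} If $f\ge3$ and $p^f\ne64$, there is a prime $r$ modulo which $p$ has order $f$. Necessarily $r>f$.
\item \emph{Rado's theorem.} Finite sets of vectors $B_1,\dots,B_t$ have a linearly independent transversal unless some $s$ of them together span a space of dimension less than $s$.
\item A vector space over $F$ is not a union of $|F|$ or fewer proper subspaces.
\end{itemize}

\paragraph{Standing assumptions.}
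In proving Theorem~\ref{main} we assume the hypotheses of (a) or of (b), and that \eqref{exc} fails. In case (a) the failure of \eqref{exc} is automatic once $\lambda>1$. By the theorem of Low and Schmidt we may assume $\lambda>1$. Writing $|E|=p^b$, we then have $a\ge3$ and $b>a/2$. In case (b), $a$ is large in terms of $\varepsilon$, and all $o(\cdot)$ terms refer to $a\to\infty$, uniformly in $p$.

Let $\Omega$ be the number of prime factors of $[a]$, counted with multiplicity. Then
\begin{equation}\label{omega}
\Omega<p-1\ \text{ in case (a)},\qquad \Omega/(p-1)=o(a)\ \text{ in case (b)}.
\end{equation}
In case (a) we have $p\ge11$ and $\Omega<1+(a-1)\log_2p\le p-1$. The last inequality is checked directly for $p=11,13$, and follows from $\log_2p\le\sqrt p$ for $p\ge17$. In case (b), the bound $\Omega\le a\log_2p$ handles large $p$. For fixed $p$ and $T$, the primes up to $T$ contribute $O(\log a)$ to $\Omega$ by lifting the exponent, and the other primes contribute at most $a\log p/\log T$.

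\section{Multipliers of the components}

For every nontrivial complex character $\psi$ of $E$ we have
\[
\Bigl|\sum_h\psi(\varphi(h))\Bigr|^2=(n-1)-(n-2)=1 .
\]
So the integer-valued function $z\mapsto\lambda-|\varphi^{-1}(z)|$ has sum $1$, and all its Fourier coefficients have modulus $1$. By Parseval's identity it is the indicator function of a point. Subtracting a constant from $\varphi$, we assume that this point is $0$. Thus $\varphi$ takes each nonzero value $\lambda$ times, and $\sum_h\psi(\varphi(h))=-1$.

It follows that $\psi\circ\varphi$ is \emph{aperiodic}, that is, invariant under no translation by $k\ne1$. Otherwise $-1$ would be the order of $k$ times an algebraic integer.

Put $\Gamma=H^{p-1}$. Since $H$ has a subgroup of order $p-1$, the order of $\Gamma$ divides $[a]$. The next lemma is a multiplier theorem of the classical kind; compare \cite[Section 5]{PW}.

\begin{lemma}\label{mult}
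Let $\psi$ be a nontrivial character of $E$, let $c$ be an integer prime to $p$, and let $i\in\{0,1\}$. There is a unique $g\in H$ with
\[
\psi(\varphi(gh^{p^i}))=\psi(\varphi(h))^c\qquad(h\in H).
\]
If $c=i=1$, then $g\in\Gamma$.
\end{lemma}

\begin{proof}
Let $R=\Z[\zeta_n]$, and let $*$ be the involution of $R[H]$ that conjugates coefficients and inverts group elements. Put
\[
A=\sum_h\psi(\varphi(h))\,h,\qquad A'=\sum_h\psi(\varphi(h))^c\,h^{p^i}.
\]
Then $AA^*=A'A'^*=n-H$, and $(n-H)(1+H)=n$. Hence $T=A'A^{-1}$ exists in $\mathbb Q(\zeta_n)[H]$ and satisfies $TT^*=1$ and $nT\in R[H]$.

Let $\omega$ be a nontrivial complex character of $H$. Then $\omega(A)\overline{\omega(A)}=p^a$. Also $\omega(A')$ is the image of $\omega(A)$ under the automorphism $\zeta_n\mapsto\zeta_n^c$, $\zeta_{n-1}\mapsto\zeta_{n-1}^{p^i}$, which fixes every prime ideal above $p$. So $\omega(T)$ is an algebraic integer. The trivial character sends $T$ to $1$. Fourier inversion gives $(n-1)T\in R[H]$, and therefore $T\in R[H]$.

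The coefficients $t_h$ of $T$ satisfy $\sum t_h\overline{t_h}=1$. A totally positive algebraic integer has trace at least the degree of the field, so only one $t_h$ is nonzero. Applying the trivial character shows that it equals $1$. Thus $T=g^{-1}$ for some $g\in H$, which is the required identity. Uniqueness follows from aperiodicity.

If $c=i=1$ and $\omega^{p-1}=1$, then $\omega(A')=\omega(A)$, so $\omega(g)=1$. Hence $g\in\Gamma$.
\end{proof}

\emph{The group $E$ is elementary abelian.} Otherwise take $\psi$ of order $p^2$, $c=1+p$ and $i=0$. Since $c^p\equiv1\pmod{p^2}$, aperiodicity gives $g^p=1$, so $g=1$. Then $\psi^p\circ\varphi=1$, which is impossible.

Let $Y=\Hom(E,\F_p)$ and put $s_y=y\circ\varphi$ for $y\in Y$. From now on $\chi$ denotes a homomorphism $H\to\F_n^*$. There are $n-1$ of these, and
\[
s_y(h)=\sum_\chi F_\chi(y)\chi(h),\qquad F_\chi(y)=-\sum_hs_y(h)\chi(h)^{-1}.
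\]
Each $F_\chi:Y\to\F_n$ is $\F_p$-linear, and $F_{\chi^p}(y)=F_\chi(y)^p$. Put
\[
V_\chi=\ker F_\chi,\qquad S_y=\{\chi:F_\chi(y)\ne0\}.
\]
The \emph{rank} of $\chi$ is the rank of $F_\chi$.

Let $y\ne0$. Aperiodicity says that
\begin{equation}\label{gen}
\bigcap_{\chi\in S_y}\ker\chi=1 .
\end{equation}
By Lemma~\ref{mult} there is a unique $g_y\in H$ with $s_y(g_yh^p)=s_y(h)$ for all $h$, and $g_y\in\Gamma$. Comparing coefficients of $\chi^p$ gives the key identity
\begin{equation}\label{key}
F_\chi(y)^{p-1}=\chi(g_y)\qquad(\chi\in S_y).
\end{equation}
In the same way, the case $i=0$ of Lemma~\ref{mult} shows:
\begin{equation}\label{hom}
\text{for each $c\in\F_p^*$ there is $k\in H$ with $\chi(k)=c$ for all $\chi\in S_y$.}
\end{equation}
The sets $Y_g=\{y:s_y(gh^p)=s_y(h)\text{ for all }h\}$ are subspaces of $Y$. Each $y\ne0$ lies in exactly one of them, namely $Y_{g_y}$.

\begin{lemma}\label{nonconst}
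There is no $g$ with $Y_g=Y$.
\end{lemma}

\begin{proof}
Suppose $Y_g=Y$. We show that \eqref{exc} holds. Write $g=t^{p-1}$. After replacing $\varphi(h)$ by $\varphi(h/t)$ we have $\varphi(h^p)=\varphi(h)$.

Let $\ell$ be a prime divisor of $a$, and put $Q=p^{a/\ell}$ and $\tau(h)=h^Q$. Then $\tau^\ell=1$. Also $\tau\ne1$, by Zsigmondy's theorem or, for $n=64$, because $H$ has elements of orders $3$ and $7$. The fixed group $C$ of $\tau$ has order at least $Q-1$. Choose $h_0$ with $k=\tau(h_0)/h_0\ne1$. Every $h\in h_0C$ satisfies $kh=\tau(h)$, and so $\varphi(kh)=\varphi(h)$. Hence $|C|\le\lambda-1$.

Suppose $\ell\ne p$. Each fibre $\varphi^{-1}(z)$ with $z\ne0$ is $\tau$-invariant and has size $\lambda$, which is prime to $\ell$. So it meets $C$. This gives $|E|-1\le|C|\le\lambda-1$, contradicting $\lambda<\sqrt n$.

Thus $a$ is a power of $p$ and $\lambda\ge Q=n^{1/p}$. Since $\lambda<\sqrt n$, the prime $p$ is odd. The elements $h\in\tau(h_0)^{-1}C$ satisfy $kh=\tau^{-1}(h)$, so they also solve $\varphi(kh)=\varphi(h)$. This coset differs from $h_0C$, because $\tau$ has odd order and $k\ne1$. Therefore $\lambda-1\ge2(Q-1)$, and $\lambda>n^{1/p}$.
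\end{proof}

This is the only place where the failure of \eqref{exc} is used. The next proof uses the polynomial argument of Brouwer and Schrijver~\cite{BS}.

\begin{lemma}\label{cover}
Let $y\ne0$, and let $V\le Y$ satisfy $F_\chi(V)\subseteq\F_pF_\chi(y)$ for all $\chi\in S_y$. Then $V\cap Y_{g_y}$ has codimension at most $\Omega/(p-1)$ in $V$.
\end{lemma}

\begin{proof}
By \eqref{gen} there are $\chi_1,\dots,\chi_s\in S_y$, with $1\le s\le\Omega$, whose common kernel meets $\Gamma$ trivially. The maps $l_i=F_{\chi_i}/F_{\chi_i}(y)$ are $\F_p$-valued linear forms on $V$. If $1+l_i(v)\ne0$ for all $i$, then \eqref{key} gives $g_{y+v}=g_y$, so $v\in Y_{g_y}$.

Let $V'$ be a complement of $V\cap Y_{g_y}$ in $V$. On $V'$ the polynomial $\prod_i(1+l_i)$ is therefore the indicator function of $0$. Its values have nonzero sum, so its degree is at least $(p-1)\dim V'$.
\end{proof}

\begin{lemma}\label{point}
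Some $\chi$ has rank at least $2$, and some $y_0\ne0$ satisfies $Y_{g_{y_0}}=\F_py_0$.
\end{lemma}

\begin{proof}
Suppose all ranks are at most $1$. By Lemma~\ref{cover} and \eqref{omega}, every $Y_{g_y}$ has codimension less than $b/2$ in $Y$. Any two of these subspaces then meet nontrivially and so coincide. This contradicts Lemma~\ref{nonconst}.

Let $\chi$ have rank at least $2$. By \eqref{key}, $|F_\chi(Y_g)|\le p$ for every $g$. So if $\dim Y_g\ge2$, a proportion of at least $1/(p+1)$ of the nonzero vectors of $Y_g$ lie in $V_\chi$. In $Y$ itself this proportion is less than $p^{-2}$. Hence some $Y_g$ has dimension $1$.
\end{proof}

For $\chi$ of rank at least $2$, let $Q(\chi)$ be the order of the field generated by the ratios of nonzero elements of $F_\chi(Y)$. Call such a $\chi$ \emph{full} if $p>a^2$ or $|F_\chi(Y)|>8\sqrt{Q(\chi)}$.

\begin{lemma}\label{full}
Let $\chi$ be full and $Q=Q(\chi)$. If $F_{\chi'}\ne0$ and $V_{\chi'}\not\subseteq V_\chi$, then
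\[
\chi(\Gamma\cap\ker\chi')\supseteq(\F_Q^*)^{p-1}.
\]
\end{lemma}

\begin{proof}
Take $v\in V_{\chi'}\setminus V_\chi$ and a hyperplane $Y'$ of $Y$ containing $V_{\chi'}$. Put $\tilde F=F_\chi/F_\chi(v)$. Then $U=\tilde F(Y)$ contains $1$ and generates $\F_Q$.

Let $y\notin Y'$ be such that $x=\tilde F(y)\notin\{0,-1\}$. By \eqref{key}, the element $g_{y+v}/g_y$ lies in $\Gamma\cap\ker\chi'$, and $\chi$ maps it to $((x+1)/x)^{p-1}$. So it suffices to show that these ratios $(x+1)/x$ generate $\F_Q^*$. If they do not, some nontrivial character $\theta$ of $\F_Q^*$ satisfies $\theta(x+1)=\theta(x)$ for all such $x$.

Suppose $p>a^2$. The hyperplane $Y'$ and the preimages of the maximal subfields of $\F_Q$ are fewer than $p$ proper subspaces of $Y$. So we can choose $y\notin Y'$ with $\F_p(x)=\F_Q$. Using the vectors $y+cv$ with $c\in\F_p$, we see that $\theta$ is constant on $x+\F_p$. Now (W1) gives $p\le a\sqrt p$, a contradiction.

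Suppose $|U|>8\sqrt Q$. The set $\tilde F(Y\setminus Y')$ is either $U$ or the complement of the hyperplane $\tilde F(Y')$. In both cases it contains $U\setminus U'$ for some hyperplane $U'$ of $U$ with $1\in U'$. Applying (W2) to $U$ and $U'$ gives $|U|/2\le|U\setminus U'|\le4\sqrt Q$, a contradiction.
\end{proof}

\section{One injective coefficient suffices}

\begin{proposition}\label{lift}
If some $F_\chi$ is injective, then $\varphi$ is classical.
\end{proposition}

\begin{proof}
Let $U=F_\chi(Y)$. Since $|U|>\sqrt n$, we have $U\cap zU\ne0$ for all $z\in\F_n^*$. So every such $z$ is a ratio of elements of $U$, and $Q(\chi)=n$. We have $|U|\ge\sqrt{pn}$ in case (a) and $|U|\ge2^{\varepsilon a}\sqrt n$ in case (b). In both cases $\chi$ is full and $|U|>a\sqrt n$.

By \eqref{key}, $\chi(H)^{p-1}\supseteq(\F_n^*)^{p-1}$. By \eqref{hom}, $\chi(H)\supseteq\F_p^*$. Hence $\chi$ is onto, and so is an isomorphism. Identify $H$ with $\F_n^*$ by $\chi$, and $Y$ with $U$ by $F_\chi$. Write $F_j$ for the coefficient of the character $x\mapsto x^j$, where $j\in\Z/(n-1)$. Then $F_1(y)=y$ and $g_y=y^{p-1}$. Whenever $F_j\ne0$, \eqref{key} and \eqref{hom} give
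\begin{equation}\label{mono}
F_j(y)\in\F_p\,y^j\quad(y\in U\setminus\{0\}),\qquad c^j=c\quad(c\in\F_p^*).
\end{equation}
Let $M=\Gamma\F_p^*$. Its index in $\F_n^*$ is $m=\gcd([a],p-1)=\gcd(a,p-1)$.

\emph{Step 1: the injective $F_j$.} We use the elementary fact that two injective $\F_p$-linear maps which are proportional at every point are proportional.

Suppose $F_j$ is injective. Write a given $z\notin\F_p$ as $y'/y$ with $y,y'\in U$, and apply \eqref{mono} to $y$, $y'$ and $y+y'$. We obtain
\[
z^j\notin\F_p,\qquad(1+z)^j\in\F_p+\F_pz^j .
\]
So $x\mapsto x^j$ permutes the point set $\F_n^*/\F_p^*$ of $\mathrm{PG}(a-1,p)$ and preserves collinearity. As $a\ge3$, the fundamental theorem of projective geometry gives a unique $\F_p$-linear bijection $T$ with $T(1)=1$ and $T(x)\in\F_p^*x^j$ for $x\ne0$.

For fixed $z\ne0$, the maps $x\mapsto T(zx)$ and $x\mapsto T(z)T(x)$ are proportional and agree at $1$. Thus $T$ is a field automorphism, say $T(x)=x^{p^i}$. It follows that
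\[
x^j=\delta_j(x)\,x^{p^i},\qquad F_j(y)=c_j\,y^{p^i},
\]
where $c_j\in\F_p^*$ and $\delta_j:\F_n^*\to\F_p^*$ is a homomorphism. This homomorphism is trivial on $\Gamma$, and by \eqref{mono} also on $\F_p^*$.

Replacing $j$ by $pj$ increases $i$ by $1$ modulo $a$ and leaves $c_j$ and $\delta_j$ unchanged. So the total contribution of the injective $F_j$ to $s_y(x)$ is $\Tr(\kappa(x)xy)$. Here $\Tr$ is the trace to $\F_p$, and $\kappa=\sum_{j:\,i=0}c_j\delta_j$ is constant on the cosets of $M$.

\emph{Step 2: all other $F_j$ vanish.} Suppose $F_j$ is nonzero and not injective. By Lemma~\ref{full}, $x^j=1$ on $\Gamma$. Together with \eqref{mono}, this forces $\F_n^*=\Gamma\times\F_p^*$, and $x^j$ is the projection $\nu(x)$ onto $\F_p^*$. In particular $j$ is unique, $M=\F_n^*$ and $\kappa=1$. Hence
\[
s_y(x)=\Tr(xy)+\beta(y)\nu(x)
\]
for a nonzero linear form $\beta:U\to\F_p$.

Let $\beta(y)=1$. The function $s_y$ is nonzero at $n-n/p$ points, so in $\F_p$ we have
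\[
0=-\sum_{x\ne0}s_y(x)^{p-1}=\sum_{\gamma\in\Gamma}\bigl(1+\Tr(\gamma y)\bigr)^{p-1}.
\]
Expand the last power. For $0\le i_k<p$, the monomial $\gamma^{i_0+i_1p+\dots+i_{a-1}p^{a-1}}$ has sum $1$ over $\Gamma$ if all $i_k$ are equal, and sum $0$ otherwise. Therefore
\[
P\Bigl(\prod_{k=0}^{a-1}y^{p^k}\Bigr)=0,\qquad\text{where}\quad
P(t)=\sum_{0\le i\le(p-1)/a}\frac{(p-1)!}{i!^a\,(p-1-ai)!}\,t^i\ne0 .
\]
Take $v\ne0$ in $\ker\beta$ and apply this to $y+cv$ for all $c\in\F_p$. We find that $P\bigl(\prod_k(y^{p^k}+Xv^{p^k})\bigr)$ vanishes for all $X\in\F_p$. But it is a nonzero polynomial of degree at most $p-1$, a contradiction.

\emph{Step 3: lifting.} Put $\Phi(x)=\kappa(x)x$, so that $s_y(x)=\Tr(y\Phi(x))$. By (W1) with $\beta=0$, each coset of $M$ contains at least
\[
\bigl(|U|-1-(m-1)\sqrt n\bigr)/m>0
\]
elements of $U$. So every $w\in\F_n^*$ can be written as $w=\mu y$ with $\mu\in M$ and $y\in U$. Then $\Tr(w\Phi(x))=s_y(\mu x)$.

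Consequently, for $k\ne1$, every nontrivial additive character sum of $x\mapsto\Phi(kx)-\Phi(x)$ equals $-1$. Thus $\Phi:\F_n^*\to\F_n$ is difference balanced of index $1$. It is classical by the theorem of Low and Schmidt. Finally $\varphi=L\circ\Phi$, where $L:\F_n\to E$ is the additive surjection defined by $y(L(z))=\Tr(yz)$ for $y\in Y=U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $\chi$ have maximal rank. By Lemma~\ref{point} it is full. Write $Q(\chi)=p^e$, so that $e\ge2$ and $e\mid a$.

Suppose $V_\chi$ contains some $v\ne0$. For $\chi'\in S_v$ we have $V_{\chi'}\ne V_\chi$, and hence $V_{\chi'}\not\subseteq V_\chi$ by maximality. By Lemma~\ref{full}, $[e]$ divides both $|\Gamma\cap\ker\chi'|$ and the exponent of $\Gamma$. So $|\chi'(\Gamma)|$ divides $|\Gamma|/[e]$ for every $\chi'\in S_v$. By \eqref{gen}, the exponent of $\Gamma$ also divides $|\Gamma|/[e]$.

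Hence $[e]^2$ divides $|\Gamma|$, which divides $[a]$. Now \eqref{square} gives $p<[e]\le a$, a contradiction. So $F_\chi$ is injective, and Proposition~\ref{lift} applies.
\end{proof}

\section{Affine subspaces in small multiplicative groups}

This section is independent of $\varphi$ and of the standing assumptions. For an additive subgroup $W\subseteq\F_n^2$, let $\mathcal D(W)$ be the set of points of $\mathrm{PG}(1,n)$ spanned by nonzero vectors of $W$. For a subfield $F$, let $FW$ be the $F$-span of $W$.

When $\ell\le q$, the next proposition follows from results of De Beule and Van de Voorde~\cite{DV} and of Csajb\'ok, Marino and Pepe~\cite{CMP}. See \cite{DDPZ,Sz} for recent related work. We need it for small $q$, so we give a full proof. Step~2 is a Dilworth truncation, and Step~3 is the atom argument familiar from Hamidoune's isoperimetric method.

\begin{proposition}\label{linear}
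Let $n=q^\ell$, and let $W\subseteq\F_n^2$ be an $\F_q$-subspace of dimension $m$ with $2\le|\mathcal D(W)|\le q^{m-1}$. Then there is a field $F$ with $\F_q\subsetneq F\subseteq\F_n$ and $\mathcal D(FW)=\mathcal D(W)$.

Consequently, for every additive subgroup $W$ with $|\mathcal D(W)|\ge2$ there is a subfield $F$ with $|FW|<|F|\,|\mathcal D(W)|$.
\end{proposition}

\begin{proof}
The second assertion follows by iterating the first, starting with $q=p$.

Let $\Bbbk$ be an algebraic closure of $\F_n$, and let $x,y$ be the coordinate functions on $W$. Let $\Lambda_i\subseteq\Hom_{\F_q}(W,\Bbbk)$ be the $\Bbbk$-span of $x^{q^i}$ and $y^{q^i}$. It has dimension $2$, depends only on $i$ modulo $\ell$, and is unaffected by a $\Bbbk$-linear change of coordinates. For a finite nonempty set $I$ of indices put
\[
\rho(I)=\dim\Bigl(\sum_{i\in I}\Lambda_i\Bigr)-1 .
\]
Then $\rho$ is invariant under translation, and
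\begin{equation}\label{subm}
\rho(I\cup J)+\rho(I\cap J)\le\rho(I)+\rho(J)\qquad\text{if }I\cap J\ne\emptyset .
\end{equation}

\emph{Step 1: some nonempty $I\subseteq\{0,\dots,m-2\}$ has $\rho(I)<|I|$.}
Change coordinates over $\Bbbk$ so that $x$ vanishes at no nonzero vector of $W$. Identify $\mathcal D=\mathcal D(W)$ with the set of slopes $y/x$. For $\xi\in\mathcal D$ let $m_\xi$ be the dimension of the subspace $y=\xi x$ of $W$. With $[t]_q=(q^t-1)/(q-1)$ we have $\sum_\xi[m_\xi]_q=[m]_q$.

Let $(x_k,y_k)$, $1\le k\le m$, be a basis of $W$. Consider the $(m-1)\times m$ matrix over $\Bbbk[X]$ with entries
\[
(y_k-Xx_k)^{q^i},\qquad 0\le i\le m-2 .
\]
Its signed maximal minors form a vector in its kernel. By Moore's determinant formula, each minor is a nonzero constant times the product of $y-Xx$ over representatives of the one-dimensional subspaces of a hyperplane of $W$. So each minor has degree $[m-1]_q$ and is divisible by $\prod_\xi(X-\xi)^{[m_\xi-1]_q}$. Dividing by this product gives a nonzero kernel vector $(z_k)$ whose entries have degree
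\[
[m-1]_q-\sum_\xi[m_\xi-1]_q=\frac{[m]_q-1}{q}-\frac{[m]_q-|\mathcal D|}{q}=\frac{|\mathcal D|-1}{q}<q^{m-2}.
\]
The last row of the matrix gives
\[
\sum_kz_ky_k^{q^{m-2}}=X^{q^{m-2}}\sum_kz_kx_k^{q^{m-2}} .
\]
By the degree bound, both sums vanish. So the $m$ rows
\[
y^{q^i}-X^{q^i}x^{q^i}\quad(0\le i\le m-3),\qquad x^{q^{m-2}},\qquad y^{q^{m-2}},
\]
evaluated on the basis, have determinant $0$.

Expand this determinant by multilinearity. Distinct subsets of $\{1,q,\dots,q^{m-3}\}$ have distinct sums, so every term vanishes. In other words, every choice of one vector from each set $\{x^{q^i},y^{q^i}\}$, $0\le i\le m-3$, is linearly dependent modulo $\Lambda_{m-2}$. By Rado's theorem there is $J\subseteq\{0,\dots,m-3\}$ with $\dim(\Lambda_{m-2}+\sum_{i\in J}\Lambda_i)\le|J|+1$. Take $I=J\cup\{m-2\}$.

\emph{Step 2: each interval $\{0,\dots,t-1\}$ has a partition with $\sum\rho(\text{block})\le m-2$.}
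Choose $I$ as in Step~1 and minimal under inclusion. Then $\rho(I')\ge|I'|$ for all nonempty proper subsets $I'$ of $I$.

For $t\le m-2$, use singletons. Now suppose that we have a partition for some $t\ge m-2$. Translate $I$ so that its maximum is $t$. Let $J_1,\dots,J_s$ be the blocks meeting $I$, and merge them with $I$. The sets $J_k\cap I$ partition $I\setminus\{t\}$, so \eqref{subm} gives
\[
\rho(I\cup J_1\cup\dots\cup J_s)\le\rho(I)+\sum_k\bigl(\rho(J_k)-|J_k\cap I|\bigr)\le\sum_k\rho(J_k).
\]
This yields a suitable partition for $t+1$.

\emph{Step 3: the field.} Let $c$ be the minimum of $\rho(J)/|J|$ over nonempty $J\subseteq\Z/\ell\Z$. Step~2 gives $c\le(m-2)/\ell$. By \eqref{subm}, the union of two intersecting minimizers is a minimizer. So a largest minimizer $J$ equals each of its translates that it meets. Hence $J$ is a coset of a subgroup $d\Z/\ell\Z$ with $d\mid\ell$, and $d\rho(J)=c\ell\le m-2$.

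Let $F=\F_{q^d}$. The functions $x^{q^{di}}$ and $y^{q^{di}}$ span all $F$-linear maps $FW\to\Bbbk$, and such maps are determined by their restrictions to $W$. So $\dim_FFW=\rho(J)+1$, and
\[
\dim_{\F_q}FW\le m+d-2 .
\]
This forces $d\ge2$. It also shows that $W$ meets every one-dimensional $F$-subspace of $FW$ nontrivially. Thus $\mathcal D(FW)=\mathcal D(W)$.
\end{proof}

For an $\F_p$-subspace $N\subseteq\F_n$, let $K(N)$ be the multiplicative group generated by $\F_p^*$ and the nonzero elements of $1+N$. It lies in the field $\F_p(N)$. The next proof counts products of linear factors, as in~\cite{AKS}.

\begin{lemma}\label{sp}
The following statements hold with constants independent of $p$ and $n$.
\begin{enumerate}
\item[(i)] For each positive integer $C$ there is $B$ such that $|K(N)|\le p^C$ implies $[\F_p(N):\F_p]\le B$.
\item[(ii)] For each $\eta\in(0,1)$ there is $d_0$ such that, if $\dim N\ge d_0$ and $|K(N)|\le|N|^{2-\eta}$, then $K(N)=\F_p(N)^*$ and $|N|>8\sqrt{|\F_p(N)|}$.
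\end{enumerate}
\end{lemma}

\begin{proof}
Write $K=K(N)$.

(i) It suffices to bound the degree of each $\alpha\in N\setminus\F_p$. If this degree exceeds $C+1$, then the products of $C+1$ distinct factors $1+c\alpha$, $c\in\F_p^*$, are distinct elements of $K$. So $\binom{p-1}{C+1}\le p^C$, which bounds $p$. The degree is then at most $p^C$, because all conjugates of $1+\alpha$ lie in $K$.

(ii) For large $d_0$ the second conclusion follows from the first. For the first we may assume $1\notin N$: otherwise replace $N$ by a complement of $\F_p$ in $N$, and $\eta$ by $\eta/2$. Then $A=1+N$ is contained in $K$.

Each set $A\cap\xi A$ is empty or a coset of $N\cap\xi N$. With $Z$ running over the cosets of $K$ in $\F_n^*$, we get
\[
|K|+\sum_Z|N\cap Z|^2=\sum_{\xi\in K}|N\cap\xi N|\ge\sum_{\xi\in K}|A\cap\xi A|=|N|^2 .
\]
So one coset contains all but at most $|K|/|N|$ elements of $N$. The nonzero elements of $N$ therefore have at most $3|K|$ distinct ratios, and $|\mathcal D(N\times N)|\le5|K|$. By Proposition~\ref{linear} there is a subfield $F$ with
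\[
|FN|^2<5|F|\,|N|^{2-\eta}.
\]
For $\alpha\in FN\setminus\{0\}$ let $X_\alpha=\{c\in F:c\alpha\in N\}$. This is an additive subgroup of $F$ with $1+X_\alpha\alpha\subseteq K$, and
\begin{equation}\label{dense}
|X_\alpha|\ge\frac{|F|\,|N|}{|FN|}>\sqrt{|F|}\,\frac{|N|^{\eta/2}}{\sqrt5}.
\end{equation}

Let $C=\lceil4/\eta\rceil+1$. If $\alpha$ had degree greater than $C$ over $F$, the count in (i) would give $|K|\ge\binom{|X_\alpha|-1}{C}>|N|^2$ for large $d_0$. So every element of $FN$ has degree at most $C$ over $F$. Hence the extension $F(N)/F$ has at most $C!$ intermediate fields. By \eqref{dense}, $|F|>C!$ for large $d_0$. So some $\alpha\in FN\setminus\{0\}$ generates $F(N)$ over $F$.

Let $\theta$ be a character of $F(N)^*$ that is trivial on $K$. It is constant on $\alpha^{-1}+X_\alpha$. If $\theta$ were nontrivial, (W1) would give $|X_\alpha|\le C\sqrt{|F|}$, contradicting \eqref{dense} for large $d_0$. Hence $K=F(N)^*$. Since $K\subseteq\F_p(N)^*\subseteq F(N)^*$, the result follows.
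\end{proof}

\section{Proof of Theorem~\ref{main}(b)}

We may assume $\varepsilon<1/2$. Put $\eta=\varepsilon/2$ and take $d_0$ from Lemma~\ref{sp}(ii). By hypothesis, $b\ge(\frac12+\varepsilon)a$. By Proposition~\ref{lift}, it suffices to find an injective $F_\chi$.

\paragraph{A prime.}
Let $u=\lceil1/\eta\rceil!$ and $f=a/\gcd(a,u)$. Every divisor $e\ge\eta a$ of $a$ is a multiple of $f$, because $a/e$ divides $\gcd(a,u)$. Since $a$ is large, $f>\max(6,u)$. Let $r$ be a prime modulo which $p$ has order $f$. Then $r>a/f$, so $r$ divides neither $[a]/[f]$ nor $p-1$. Hence the Sylow $r$-subgroup $H_r$ of $H$ is nontrivial, and its order divides $[f]$.

\paragraph{A chain of subspaces.}
Take $y_0$ from Lemma~\ref{point}, and put $\tilde F_\chi=F_\chi/F_\chi(y_0)$ for $\chi\in S_{y_0}$. Let $V_0$ be a complement of $\F_py_0$ in $Y$, and let $\Gamma_0=\Gamma$. We choose $\chi_1,\chi_2,\dots\in S_{y_0}$ and set
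\[
N_j=\tilde F_{\chi_j}(V_{j-1}),\qquad V_j=V_{j-1}\cap V_{\chi_j},\qquad\Gamma_j=\Gamma_{j-1}\cap\ker\chi_j .
\]
If $H_r$ is cyclic, then by \eqref{gen} some element of $S_{y_0}$ is faithful on $H_r$, and we let $\chi_1$ be one of maximal rank among these. Otherwise $\chi_1$ is arbitrary. For $j\ge2$ we choose $\chi_j$ so that $N_j\not\subseteq\F_p$, for as long as this is possible.

Suppose the process ends with $V_s$. Since $V_s\cap Y_{g_{y_0}}=0$, Lemma~\ref{cover} and \eqref{omega} give $\dim V_s=o(a)$. With $d_j=\dim N_j$ we obtain
\begin{equation}\label{sum}
b=\sum_jd_j+o(a).
\end{equation}

Put $k_j=|K(N_j)|/(p-1)$ and $e_j=[\F_p(N_j):\F_p]$. For $v\in V_{j-1}$ and $i<j$ we have $F_{\chi_i}(y_0+v)=F_{\chi_i}(y_0)$. So $g_{y_0+v}/g_{y_0}\in\Gamma_{j-1}$ by \eqref{key}. Applying \eqref{key} to $\chi_j$ now gives $K(N_j)^{p-1}\subseteq\chi_j(\Gamma_{j-1})$. Therefore
\begin{equation}\label{prod}
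k_j\ \text{ divides }\ |\chi_j(\Gamma_{j-1})|=|\Gamma_{j-1}:\Gamma_j|,\qquad\text{and}\qquad\prod_jk_j\ \text{ divides }\ [a].
\end{equation}

\paragraph{Short indices.}
Call $j$ \emph{short} if $e_j\le a^{2/3}$, and \emph{long} otherwise. Let $P=\prod(p^e-1)$, the product being over the divisors $e\le a^{2/3}$ of $a$. For short $j$, every prime factor of $k_j$ divides $P$. By \eqref{prod} and lifting the exponent, the product of these $k_j$ divides $aP$. (For the prime $2$ and even $a$, use $e=2$.) Since $a$ has $a^{o(1)}$ divisors, $\log_p(aP)=o(a)$.

If $N_j$ contains some $\alpha\notin\F_p$, then the $p$ elements $1+c\alpha$ are distinct modulo $\F_p^*$. So $k_j\ge p$, and $p^{d_j}\le|K(N_j)|+1\le k_j^2$. The only other possibility is $j=1$ with $d_1\le1$. Thus the short indices contribute $o(a)$ to \eqref{sum}.

\paragraph{Long indices.}
By Lemma~\ref{sp}(i), $\log_pk_j\to\infty$ uniformly over long $j$. By \eqref{prod}, there are only $o(a)$ long indices.

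Call a long index \emph{dense} if $d_j\ge d_0$ and $|K(N_j)|\le|N_j|^{2-\eta}$. Every other long index satisfies $d_j\le(\log_pk_j)/(2-\eta)+d_0+1$. By \eqref{prod}, these other indices contribute at most $a/(2-\eta)+o(a)$ to \eqref{sum}.

For dense $j$, Lemma~\ref{sp}(ii) gives $k_j=[e_j]$ and $|N_j|>8p^{e_j/2}$. There is at most one dense index. Indeed, if $i\ne j$ were both dense, then $e=\gcd(e_i,e_j)\ge e_ie_j/a>a^{1/3}$, and $[e]^2$ would divide $[a]$. This contradicts \eqref{square} for large $a$.

Suppose there is no dense index with $e_j\ge\eta a$. Since $d_j\le e_j$, we get
\[
b\le\frac a{2-\eta}+\eta a+o(a)\le\Bigl(\frac12+\frac{3\varepsilon}4\Bigr)a+o(a),
\]
a contradiction. So there is a dense index $j$ with $e_j\ge\eta a$, and then $f\mid e_j$.

\paragraph{Conclusion.}
For this $j$, the order of $H_r$ divides $k_j=[e_j]$, which divides the order of the cyclic group $\chi_j(\Gamma_{j-1})$. So $H_r$ is cyclic and lies in $\Gamma_{j-1}$. As $\chi_1$ is then faithful on $H_r$, we must have $j=1$. Since $\tilde F_{\chi_1}(Y)=\F_p+N_1$, the character $\chi_1$ is full, with $Q(\chi_1)=p^{e_1}$.

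Suppose $V_{\chi_1}$ contains some $v\ne0$. By \eqref{gen}, some $\chi'\in S_v$ is faithful on $H_r$. The prime $r$ divides $[e_1]$ but not $|\ker\chi'|$, so Lemma~\ref{full} forces $V_{\chi'}\subseteq V_{\chi_1}$. The inclusion is strict, because $v\notin V_{\chi'}$. Hence $\chi'$ lies in $S_{y_0}$ and has larger rank than $\chi_1$, contrary to the choice of $\chi_1$. So $F_{\chi_1}$ is injective, and $\varphi$ is classical by Proposition~\ref{lift}. \qed

\section{Sharpness and the application to planes}\label{last}

\paragraph{Sharpness.}
Let $n=Q^2$ with $Q\ge5$. Following \cite{GMW}, define $\varphi:\F_n^*\to\F_Q$ by
\[
\varphi(x)=t(x)^{Q-2},\qquad t(x)=x+x^Q .
\]
For $k\notin\F_Q$, the map $x\mapsto(t(kx),t(x))$ is a bijection $\F_n\to\F_Q^2$. For $k\in\F_Q^*$ we have $\varphi(kx)-\varphi(x)=(k^{-1}-1)\varphi(x)$. So $\varphi$ is difference balanced of index $Q=\sqrt n$.

Since $Q-2$ is not a power of $p$, the expansion of $(x+x^Q)^{Q-2}$ has at least three nonzero terms. Their exponents are distinct modulo $n-1$ and congruent to $-1$ modulo $Q-1$. Hence $\Tr_{\F_Q/\F_p}(\varphi(x))$ involves at least $3a/2$ nontrivial characters of $\F_n^*$. Each nonzero component of a classical map involves exactly $a$ of them. So $\varphi$ is not classical.

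\begin{proof}[Proof of Corollary~\ref{planes}]
By the theorem of Low and Schmidt it suffices to exclude $|G'|=p$. By \cite[Theorem 4.3]{Ga}, $G=E\times H$ with $|E|=n$ and $|H|=n-1$, and $G$ contains a direct product difference set. After translation, this set is the graph of a bijection $\varphi:H\to E\setminus\{1\}$ such that, for each $k\ne1$, the elements $\varphi(kh)\varphi(h)^{-1}$ run through $E\setminus\{1\}$.

Suppose $|G'|=p$. Then $H$ is abelian, $|E'|=p$ and $a\ge3$. The induced map $H\to E/E'$ is difference balanced of index $p\le n^{1/3}$. Condition \eqref{exc} fails, since $p\le n^{1/p}$ when $a\ge3$ is a power of $p$. So, for all but finitely many $n$, Theorem~\ref{main} shows that the induced map equals $L\circ\alpha$ as in the definition of a classical map. The constant $e_0$ is zero because the zero fibre is the one of size $p-1$.

Let $\ker L=\F_pz_0$. Define a bijection $u:E\to\F_n$ by $u(1)=0$ and $u(\varphi(h))=\alpha(h)/z_0$. Modulo $\F_p$, the map $u$ is a homomorphism with kernel $E'$. So $u=u_0+\nu$, where $u_0:E\to\F_n$ is a homomorphism and $\nu:E\to\F_p$ is a function with $\nu(1)=0$.

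For $e\ne1$, the quotients $u(ex)/u(x)$ with $x\ne1$ run through $\F_n\setminus\{1\}$. Hence
\[
\sum_{x\ne1}\frac{u(ex)}{u(x)}=-1\qquad\text{for all }e\in E,
\]
including $e=1$. Also $\sum_{x\ne1}1/u(x)=0$. It follows that $\sum_{x\ne1}\nu(ex)/u(x)$ is independent of $e$.

Let $\mathcal I$ be the augmentation ideal of $\F_n[E]$, extend $\nu$ linearly, and put
\[
A_i=\sum_{x\ne1}u(x)^{-p^i}x\in\mathcal I\qquad(0\le i<a).
\]
Since $\nu$ is $\F_p$-valued on $E$, raising the previous sum to the power $p^i$ shows that $\nu(eA_i)$ is independent of $e$. That is, $\nu(\mathcal IA_i)=0$.

The linear forms on $\mathcal I/\mathcal I^2$ are the homomorphisms $E\to(\F_n,+)$. Each is an additive function of $u$, say $\sum_{j=0}^{a-1}c_ju^{p^j}$, and its value at $A_i$ is $-c_i$. So the $A_i$ span $\mathcal I/\mathcal I^2$. Since $\mathcal I$ is nilpotent, they generate it as a left ideal, and $\mathcal I^2=\sum_i\mathcal IA_i$.

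Therefore $\nu(\mathcal I^2)=0$, which says that $\nu$ is a homomorphism. Then $u$ is an injective homomorphism into $(\F_n,+)$, and $E$ is abelian. This contradicts $|E'|=p$.
\end{proof}

\end{document}
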